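\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{slashed}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\mathcal{L}^\alpha}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dirac}{\slashed{\partial}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Perturbed $\alpha$-Dirac-harmonic maps]{A short existence proof for perturbed $\alpha$-Dirac-harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perturbed $\alpha$-Dirac-harmonic maps are the critical points of a strongly indefinite functional which couples the Sacks--Uhlenbeck energy of a map to a superquadratic Dirac action. The main existence theorem of Jost and Zhu asserts that every homotopy class carries a critical value above the least $\alpha$-energy. This gives a solution with nonzero spinor when the target has nonpositive curvature. We give a short proof of this assertion, under weaker restrictions on the exponents. Its only topological ingredient is the finite-dimensional Borsuk--Ulam theorem, although the perturbation is not assumed to be even. Our minimax level differs from the original one. An example shows that a change is necessary: the original level can be equal to the least $\alpha$-energy.
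\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The Dirichlet energy of maps from a closed surface $M$ to a closed Riemannian manifold $N$ is conformally invariant, and so it lacks the compactness that variational methods require. Sacks and Uhlenbeck \cite{SU} restored compactness by passing to the $\alpha$-energy
\[
E(\phi)=\frac12\int_M(1+|d\phi|^2)^\alpha,\qquad \alpha>1.
\]
By the direct method, $E$ attains its infimum $m_\theta$ in every homotopy class $\theta\in[M,N]$.

Chen, Jost, Li and Wang \cite{CJLW} coupled the Dirichlet energy to a spinor along the map and called the critical points Dirac-harmonic maps. Examples on closed surfaces come from index theory \cite{AG} and, on tori, from recent constructions based on closed curves \cite{Be,JZ26}. Minimax methods apply once a superquadratic term in the spinor is added. For maps from the circle, Isobe \cite{I} used linking, and Isobe and Maalaoui \cite{IM} used Morse--Floer homology. Maalaoui \cite{Ma} proposed a shorter argument with a Nehari manifold, again on the circle, for perturbations that are radial in the spinor and satisfy a monotonicity condition. For a spin surface $M$, Jost and Zhu \cite{JZ} adapted Isobe's linking argument to the functional
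\begin{equation}\label{L}
\La(\phi,\psi)=E(\phi)+\frac12\int_M\langle\psi,\slashed{D}_\phi\psi\rangle-\int_MF(\phi,\psi)
\end{equation}
on the Banach manifold
\[
\cF=\{(\phi,\psi):\phi\in W^{1,2\alpha}(M,N),\ \psi\in H^{1/2}(M,\Sigma M\otimes\phi^*TN)\}.
\]
Here $\slashed D_\phi$ is the Dirac operator twisted by $\phi^*TN$. The critical points of $\La$ are the (weak) perturbed $\alpha$-Dirac-harmonic maps.

In this paper we give a short proof of the main existence theorem of \cite{JZ}. The perturbation $F$ is a $C^1$ function on the total space of $\Sigma M\otimes TN\to M\times N$. We write $F_\psi$ for its derivative along the fibers and $F_\phi$ for its covariant derivative along $N$. As in \cite{JZ}, we assume that the following hold uniformly over $M\times N$:
\begin{itemize}
\item[(F1)] $|F_\psi|\le C(1+|\psi|^{p-1})$ for some $p\in(2,4)$;
\item[(F2)] $0<\mu F\le\langle F_\psi,\psi\rangle$ for some $\mu>2$ and all large $|\psi|$;
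\item[(F3)] $|F_\phi|\le C(1+|\psi|^q)$ for some $q<4$;
\item[(F4)] $F\ge0$;
\item[(F5)] $F=o(|\psi|^2)$ as $|\psi|\to0$.
\end{itemize}

\begin{thm}\label{main}
Let $M$ be a closed Riemannian spin surface, $N$ a closed Riemannian manifold of positive dimension, and $\alpha>1$. Assume {\rm(F1)--(F5)} with $\mu\le p\le\frac34\mu+1$. Then for each $\theta\in[M,N]$ the minimax level $c_\theta^*$ defined in \eqref{cdef} satisfies
\[
m_\theta<c^*_\theta<\infty,
\]
and $\La$ has a critical point $(\phi,\psi)\in\cF$ with $\phi\in\theta$ and $\La(\phi,\psi)=c^*_\theta$.
\end{thm}

\begin{cor}\label{cor}
If in addition $N$ has nonpositive sectional curvature, then every homotopy class contains the map part of a perturbed $\alpha$-Dirac-harmonic map $(\phi,\psi)$ with $\psi\not\equiv0$.
\end{cor}

\begin{rmk}
These are Theorem 1.1 and Corollary 1.2 of \cite{JZ}, with two differences. First, the restrictions $\alpha\le2$ and $\mu\ge4\alpha/(3\alpha-2)$ are not needed. Second, the critical value in \cite{JZ} is specified as a linking level $c_\theta$, and we replace it by $c_\theta^*$. We do not prove the statement for $c_\theta$ itself, and in that form it is false: Section~\ref{sec:ex} gives an example with $c_\theta=m_\theta$. The reason is that the least positive eigenvalue of $\slashed D_\phi$ is discontinuous where the kernel jumps. Our references are to the arXiv text of \cite{JZ} from March 2019; we have not compared it with the journal version. The regularity and convergence theorems of \cite{JZ} are not discussed here.
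\end{rmk}

The proof rests on two observations. The first removes the bundle structure of $\cF$. We embed $N$ in $\R^d$, let the spinor take values in all of $\Sigma M\otimes\R^d$, and give its normal component a mass. The spinors then lie in a fixed Hilbert space, where Galerkin approximation is available, and no new critical points appear.

The second observation replaces the linking construction. We consider minimax levels over maps of balls of increasing dimension that are odd in the spinor. These levels start at $m_\theta$, and by the Borsuk--Ulam theorem they eventually exceed $m_\theta$. In the first dimension where this happens, we take the minimax over half balls. A rescaling of the spinor shows that a half ball with action close to $m_\theta$ could be reflected to a whole ball with action close to $m_\theta$. So the half-ball level is also larger than $m_\theta$.

We therefore need no parallel transport along the flow, no pseudo-gradient of a special form, no spectral projections depending on $\phi$, no infinite-dimensional linking theorem, and no information on the set of minimizers of $E$. No lemma of \cite{I} or \cite{JZ} is used. Apart from standard facts on Sobolev spaces and self-adjoint operators, the proof of Theorem~\ref{main} quotes only the existence of pseudo-gradient fields and the Borsuk--Ulam theorem.

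Several of the tools are classical. Minimax over half balls comes from the theory of perturbation from symmetry of Bahri--Berestycki \cite{BB1}, Struwe \cite{St} and Rabinowitz \cite{R1}, where the necessary gap between consecutive levels is found at high energy. It was combined with Galerkin approximation in \cite{BB2}; see \cite{Y} for Galerkin methods for Dirac systems on a fixed bundle. The weighted compactness condition is Cerami's \cite{Ce}. Adding a nondegenerate quadratic form on a complementary bundle is a familiar device from the theory of generating functions. Our compactness proof follows the outline of \cite{I,JZ}, and the corollary is deduced as in \cite{JZ}, by a convexity argument going back to Hartman \cite{Ha}.

Section 2 sets up the extended functional, and Section 3 proves compactness. Section 4 contains the deformation and the reflection of sublevel sets. Section 5 treats targets of nonpositive curvature. Theorem~\ref{main} and Corollary~\ref{cor} are proved in Section 6. The example in Section 7 is independent of these proofs.

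\section{Action functional and configuration space}

\subsection{The extended functional}
Embed $N$ isometrically in $\R^d$, fix $\theta$, and put
\[
X=W^{1,2\alpha}(M,N)\cap\theta,\qquad H=H^{1/2}(M,\Sigma M\otimes\R^d),\qquad m=m_\theta>0.
\]
The set $X$ is a closed smooth submanifold of $W^{1,2\alpha}(M,\R^d)$, and we measure its tangent vectors in the ambient norm. A sequence in $X$ with bounded $\alpha$-energy has a subsequence that converges weakly and uniformly to an element of $X$. The space $H$ embeds continuously in $L^4$ and compactly in $L^s$ for $s<4$. We regard all spaces as real, so $\langle\cdot,\cdot\rangle$ is the real part of the Hermitian metric. The $L^s$-norm is $\|\cdot\|_s$. Since $\alpha>1$, we can fix
\[
r\in[p,4)\qquad\text{with}\qquad \frac1{2\alpha}+\frac1r+\frac14\le1 .
\]

For $\phi\in X$, let $P=P_\phi$ be the pointwise orthogonal projection of $\R^d$ onto $T_{\phi(x)}N$, and let $P^\perp=1-P$. These act boundedly on $L^2$-spinors and on $H^1$-spinors, hence on $H$ by interpolation. If $\dirac$ is the untwisted Dirac operator, then $\slashed D_\phi=P\dirac P$ on tangential spinors. Let $\omega=\mathrm i\,e_1\cdot e_2\cdot$ be the chirality operator, where $e_1,e_2$ is an oriented orthonormal frame. It is symmetric, satisfies $\omega^2=1$, commutes with $P$ and anticommutes with $\dirac$. Define the symmetric operator
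\begin{equation}\label{D}
\cD_\phi=P\dirac P+P^\perp(\dirac+\omega)P^\perp=\dirac+U_\phi,\qquad
U_\phi=(P-P^\perp)(\nabla_{e_\beta}P)\,e_\beta\cdot{}+\omega P^\perp .
\end{equation}
The potential has the form $U_\phi=b(\phi)(d\phi)+\omega P^\perp$, where $b(y)$ is linear and depends smoothly on $y\in N$. In particular $\|U_\phi\|_{2\alpha}\le CE(\phi)$, and so
\begin{equation}\label{U}
\Big|\int_M\langle U_\phi\psi,\xi\rangle\Big|\le CE(\phi)\|\psi\|_r\|\xi\|_4 .
\end{equation}
Thus $Q_\phi(\psi,\xi)=\int_M\langle\cD_\phi\psi,\xi\rangle$ extends to a bounded symmetric form on $H$. We write $Q_\phi(\psi)=Q_\phi(\psi,\psi)$ and define on $X\times H$
\begin{equation}\label{I}
I=I_0-G,\qquad I_0(\phi,\psi)=E(\phi)-m+\frac12Q_\phi(\psi),\qquad G(\phi,\psi)=\int_MF(\phi,P\psi).
\end{equation}
By (F1) and (F3), the derivatives of the integrand of $G$ in $\psi$ and in $\phi$ are $O(1+|\psi|^{p-1})$ and $O(1+|\psi|^4)$. Hence $I$ is of class $C^1$ and is bounded on bounded sets.

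Conditions (F1), (F4) and (F5) give $0\le F\le\eps|\psi|^2+C_\eps|\psi|^p$ for every $\eps>0$. Integrating (F2) along rays gives $F\ge\kappa|\psi|^\mu-C$ for some $\kappa>0$. Therefore
\begin{align}
0\le G(\phi,\psi)&\le\eps\|P\psi\|_p^2+C_\eps\|P\psi\|_p^p\qquad\text{for every }\eps>0,\label{Gup}\\
G(\phi,\psi)&\ge\kappa\|P\psi\|_\mu^\mu-C.\label{Glow}
\end{align}

\begin{lem}\label{tangential}
For all $(\phi,\psi)\in X\times H$,
\begin{equation}\label{mass}
Q_\phi(\psi,\omega P^\perp\psi)=\|P^\perp\psi\|_2^2 .
\end{equation}
Every critical point of $I$ lies in $\cF$ and is a critical point of $\La$, with $\La=I+m$ there.
\end{lem}

\begin{proof}
By density we may take $\psi\in H^1$. With $\nu=P^\perp\psi$, the left side of \eqref{mass} equals $\int_M\langle\dirac\nu+\omega\nu,\omega\nu\rangle$. This is $\|\nu\|_2^2$, because $\omega\dirac$ is skew-symmetric.

Since $G$ is constant in the direction $(0,\omega P^\perp\psi)$, the left side of \eqref{mass} is the derivative of $I$ in that direction. So $P^\perp\psi=0$ at a critical point. Finally, the restriction of $I$ to $\cF\cap(X\times H)$ is $\La-m$.
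\end{proof}

\subsection{Galerkin spaces}
Fix $\phi_0\in X$ with $E(\phi_0)=m$. As $2\alpha>2$, the symmetric operator $U_{\phi_0}:H^1\to L^2$ is compact. By the Kato--Rellich theorem, $\cD_{\phi_0}$ is self-adjoint with domain $H^1$, and so it has compact resolvent. It commutes with $P_{\phi_0}$. We fix an $L^2$-orthonormal basis of eigenspinors of $\cD_{\phi_0}$, each either tangential or normal along $\phi_0$, and use the word \emph{eigenspinor} for its members. We record two facts.
\begin{itemize}
\item[(a)] The eigenvalue of a normal eigenspinor satisfies $|\lambda|\ge1$, by \eqref{mass}.
\item[(b)] Infinitely many tangential eigenspinors have $\lambda>0$, because $\omega$ anticommutes with $\slashed D_{\phi_0}$.
\end{itemize}

By interpolation, the domain of $|\cD_{\phi_0}|^{1/2}$ is $H$. We give $H$ the equivalent inner product
\[
(\psi,\xi)=\sum_i(1+|\lambda_i|)\psi^i\xi^i,
\]
where $\psi^i,\xi^i$ are the coefficients in our basis, and we denote its norm by $\|\cdot\|$. Let $J$ be the isometry of $H$ that equals $1$ on the eigenspinors with $\lambda>0$ and $-1$ on the others. Then $(J\psi,\xi)=Q_{\phi_0}(\psi,\xi)+\int_M\langle J\psi,\xi\rangle$. Applying \eqref{U} to $\phi$ and to $\phi_0$, we obtain
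\begin{equation}\label{J}
|Q_\phi(\psi,\xi)-(J\psi,\xi)|\le CE(\phi)\|\psi\|_r\|\xi\| .
\end{equation}
The left side is symmetric in $\psi$ and $\xi$, so they may be interchanged on the right.

Let $H_n$ be the span of the eigenspinors with $|\lambda|\le n$, let $\Pi_n$ be the orthogonal projection onto it, and let $I_n$ be the restriction of $I$ to $X\times H_n$. We define the symmetric operator $A=A_{\phi,n}$ on $H_n$ by $(A\psi,\xi)=Q_\phi(\psi,\xi)$. It depends continuously on $\phi$, and $\|A\|\le CE(\phi)$. \emph{All constants below are independent of $n$.}

\section{The Cerami condition}

We start with a linear estimate, which will be used again in Section 4.

\begin{lem}\label{linear}
For each $\Lambda$ there is a constant $C$ such that, for all large $n$,
\[
\|\psi\|\le C\big(\|A\psi\|+\|P\psi\|_\mu\big)\qquad\text{whenever }E(\phi)\le\Lambda\text{ and }\psi\in H_n .
\]
\end{lem}

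\begin{proof}
Otherwise there are $n_j\to\infty$, maps $\phi_j$ with $E(\phi_j)\le\Lambda$, and unit vectors $\psi_j\in H_{n_j}$ for which the sum in parentheses tends to zero. We may assume that $\phi_j\to\phi$ weakly and uniformly, and that $\psi_j\to\psi$ weakly in $H$ and strongly in $L^r$. Then $P_\phi\psi=0$. Taking $\xi=J\psi_j$ in \eqref{J} gives $1\le o(1)+C\|\psi_j\|_r$, so $\psi\ne0$.

On the other hand, $U_{\phi_j}\rightharpoonup U_\phi$ in $L^{2\alpha}$. Hence $Q_\phi(\psi,\xi)=\lim Q_{\phi_j}(\psi_j,\xi)=0$ for $\xi\in\bigcup_nH_n$, and by density for all $\xi\in H$. Now \eqref{mass} gives $P^\perp_\phi\psi=0$, a contradiction.
\end{proof}

\begin{lem}\label{cerami}
Suppose that $n_j\to\infty$ and that $z_j=(\phi_j,\psi_j)\in X\times H_{n_j}$ satisfy
\[
I(z_j)\to c,\qquad (1+\|\psi_j\|)\,\|dI_{n_j}(z_j)\|\to0 .
\]
Then a subsequence converges in $X\times H$ to a critical point of $I$ with value $c$.
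\end{lem}

\begin{proof}
\emph{Boundedness.} By (F2),
\[
C\ge 2I(z_j)-dI(z_j)(0,\psi_j)\ge2E(\phi_j)+(\mu-2)G(z_j)-C .
\]
In view of \eqref{Glow}, both $E(\phi_j)$ and $\|P\psi_j\|_\mu$ are bounded. Since $\frac43(p-1)\le\mu$, condition (F1) bounds $F_\psi(\phi_j,P\psi_j)$ in $L^{4/3}$. For $\xi\in H_{n_j}$ we have
\begin{equation}\label{dI}
dI(z_j)(0,\xi)=(A\psi_j,\xi)-\int_M\langle F_\psi(\phi_j,P\psi_j),P\xi\rangle .
\end{equation}
So $\|A\psi_j\|$ is bounded, and by Lemma~\ref{linear} so is $\|\psi_j\|$. We pass to a subsequence such that $\phi_j\to\phi$ weakly and uniformly, and $\psi_j\rightharpoonup\psi$ in $H$.

\emph{Convergence of the spinors.} Put $\xi_j=\psi_j-\Pi_{n_j}\psi$. Then $\xi_j$ and $J\xi_j$ tend to zero weakly in $H$, hence strongly in $L^r$ and $L^p$. Also, $F_\psi(\phi_j,P\psi_j)$ is bounded in $L^{p/(p-1)}$. From \eqref{dI} and \eqref{J} we get
\[
o(1)=dI(z_j)(0,J\xi_j)=(\psi_j,\xi_j)+o(1)=\|\xi_j\|^2+o(1).
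\]
Thus $\psi_j\to\psi$ in $H$.

\emph{Convergence of the maps.} The vectors $Y_j=P_{\phi_j}(\phi_j-\phi)\in T_{\phi_j}X$ are bounded in $W^{1,2\alpha}$ and tend to zero uniformly, so $dY_j\rightharpoonup0$ in $L^2$. By the form of $U_\phi$ and by (F1) and (F3),
\[
o(1)=dI(z_j)(Y_j,0)=dE(\phi_j)Y_j+\frac12\int_M\langle b(\phi_j)(dY_j)\psi_j,\psi_j\rangle+O(\|Y_j\|_\infty).
\]
The integral tends to zero, because $\psi_j$ converges in $L^4$. Hence $dE(\phi_j)Y_j\to0$. We have $dY_j=P_{\phi_j}(d\phi_j-d\phi)+O(|d\phi_j|\,|\phi_j-\phi|)$ and $P_{\phi_j}d\phi_j=d\phi_j$. The convexity of the integrand of $E$ therefore gives
\[
E(\phi_j)-E(\phi)\le\alpha\int_M(1+|d\phi_j|^2)^{\alpha-1}\langle d\phi_j,d\phi_j-d\phi\rangle=dE(\phi_j)Y_j+o(1)=o(1).
\]
This says that $\limsup\|(1,d\phi_j)\|_{2\alpha}\le\|(1,d\phi)\|_{2\alpha}$. Since $L^{2\alpha}$ is uniformly convex, $\phi_j\to\phi$ in $W^{1,2\alpha}$.

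Finally, $dI(\phi,\psi)(Y,\xi)=\lim dI(z_j)(P_{\phi_j}Y,\Pi_{n_j}\xi)=0$ for all $(Y,\xi)\in T_\phi X\times H$.
\end{proof}

\section{Pseudo-gradient flow and reflection}

\subsection{Pseudo-gradient flow}
The next lemma is the usual deformation lemma, with bounds that are uniform in $n$.

\begin{lem}\label{deform}
Suppose that $c$ is not a critical value of $I$. Then for every small $\eps>0$ and all large $n$ there is a homotopy $\Phi_t:X\times H_n\to X\times H_n$, $0\le t\le1$, with $\Phi_0=\mathrm{id}$ and the following properties:
\begin{itemize}
\item[(i)] $\Phi_t(z)=z$ if $I(z)\le c-2\eps$;
\item[(ii)] $I(\Phi_1(z))\le c-\eps$ if $I(z)\le c+\eps$;
\item[(iii)] $\Phi_t$ maps bounded sets to bounded sets, uniformly in $t$ and $n$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma~\ref{cerami}, for small $\eps$ and large $n$ we have $(1+\|\psi\|)\|dI_n\|\ge\eps$ on $\{|I_n-c|\le2\eps\}$. By Palais' pseudo-gradient lemma \cite{Pa}, after normalization, the set of regular points of $I_n$ carries a locally Lipschitz vector field $v$ with $\|v\|\le2$ and $dI_n(v)\ge\|dI_n\|$. Let $\chi:\R\to[0,1]$ be smooth, supported in $(c-2\eps,c+2\eps)$ and equal to $1$ on $[c-\eps,c+\eps]$. Let $\Phi_t$ be the flow of
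\[
-2\chi(I_n)(1+\|\psi\|)\,v .
\]
Its speed is at most $4(1+\|\psi\|)$, so Gronwall's inequality gives global existence and (iii). Property (i) is clear. Along the flow, $I$ is nonincreasing, and it decreases at rate at least $2\eps$ while $|I-c|\le\eps$. This gives (ii).
\end{proof}

\subsection{Reflection of sublevel sets}
For $z=(\phi,\psi)$ we write $-z=(\phi,-\psi)$, and we use the word \emph{odd} with respect to this involution. The functional $I_0$ is even, but $I$ need not be. The following lemma shows that this hardly matters just above the level $0$. If $F$ is even, it holds with $\delta=\eta$ and $T=\mathrm{id}$.

\begin{lem}\label{reflect}
For each $\eta\in(0,1]$ there is $\delta>0$ with the following property. Let $Z\subset X\times H$ be bounded. For all large $n$ there is an odd continuous map $T:X\times H_n\to X\times H_n$, bounded on $Z_n=Z\cap(X\times H_n)$ uniformly in $n$, such that for $z\in Z_n$ and both signs
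\[
I(z)\le\delta\ \Longrightarrow\ I(\pm Tz)\le\eta,\qquad\qquad I(z)\le-1\ \Longrightarrow\ I(\pm Tz)\le-1 .
\]
\end{lem}

\begin{proof}
Since $E\ge m$, we have the scaling inequality
\begin{equation}\label{scale}
I_0(\phi,t\psi)\le t^2I_0(\phi,\psi)\qquad(t\ge1).
\end{equation}
Fix $C_0$ such that $\|A\|\le C_0E(\phi)$ and $\|\xi\|_\mu+\|\xi\|_p\le C_0m\|\xi\|$ for all $\phi$ and $\xi$. We will choose constants $R\ge1$, $t_1\ge2$, $\delta>0$ and $t_2\ge1$, in this order. The constant $R$ will be independent of $\eta$ and $Z$, and only $t_2$ will depend on $Z$. Define
\[
\psi_1=t_1\psi,\qquad \psi_2=\psi_1-\sigma A\psi_1,\qquad T(\phi,\psi)=(\phi,t\psi_2),
\]
where
\[
\sigma=\frac1{C_0E(\phi)(1+\|A\psi_1\|)}
\]
and $t\in[1,t_2]$ is a continuous function of $g=\|P\psi_1\|_p$, equal to $1$ for $g\le R$ and to $t_2$ for $g\ge R+1$. The map $T$ is odd and continuous, and it is bounded on $Z_n$ uniformly in $n$. By the choice of $C_0$ we have $\sigma\|A\|\le1$, and
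\begin{equation}\label{step}
Q_\phi(\psi_2)\le Q_\phi(\psi_1)-\sigma\|A\psi_1\|^2,\qquad \|\psi_2-\psi_1\|_\mu+\|\psi_2-\psi_1\|_p\le1 .
\end{equation}
By \eqref{scale} and \eqref{Glow},
\begin{equation}\label{far}
I(\pm Tz)\le t^2I_0(\phi,\psi_2)-\kappa t^\mu\|P\psi_2\|_\mu^\mu+C .
\end{equation}

If $g\le R+1$, then $\|P\psi\|_p\le(R+1)/t_1$. Given $R$, we can therefore use \eqref{Gup} to choose $t_1$ so large that $t_1^2G(z)\le\eta/2$ whenever $g\le R+1$. Set $\delta=\eta/(2t_1^2)$. Then \eqref{step} and \eqref{scale} give
\begin{equation}\label{near}
I_0(\phi,\psi_2)\le I_0(\phi,\psi_1)\le t_1^2I(z)+\frac\eta2\qquad\text{if }g\le R+1 .
\end{equation}
The right side is at most $\eta$ if $I(z)\le\delta$, and at most $-1$ if $I(z)\le-1$. Now let $z\in Z_n$ with $I(z)\le\delta$. There are three cases.

\emph{Case 1: either $g\le R$, or $g\le R+1$ and $Q_\phi(\psi_2)\le0$.} Since $G\ge0$, we have $I(\pm Tz)\le I_0(\phi,t\psi_2)\le I_0(\phi,\psi_2)$. Both implications follow from \eqref{near}.

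\emph{Case 2: $R<g\le R+1$ and $Q_\phi(\psi_2)>0$.} By \eqref{step} and \eqref{near},
\[
E(\phi)-m+\frac\sigma2\|A\psi_1\|^2\le I_0(\phi,\psi_1)\le1 .
\]
Hence $E(\phi)\le m+1$, and then $\|A\psi_1\|\le C$ by the definition of $\sigma$. Lemma~\ref{linear} and \eqref{step} yield
\[
R<\|P\psi_1\|_p\le C\|\psi_1\|\le C(1+\|P\psi_2\|_\mu),
\]
with constants independent of $R,t_1,t_2,\eta$ and $Z$. We fix $R$ so large that this inequality forces $\kappa\|P\psi_2\|_\mu^\mu\ge C+2$, where $C$ is the constant in \eqref{far}. As $I_0(\phi,\psi_2)\le1$ and $t\ge1$, it follows from \eqref{far} that $I(\pm Tz)\le-1$.

\emph{Case 3: $g>R+1$.} Here $t=t_2$, and $\|P\psi_2\|_p\ge1$ by \eqref{step}. The quantities $I_0(\phi,\psi_2)$ and $\|P\psi_2\|_4$ are bounded in terms of $Z$ and $t_1$. Since $\mu\le p<4$, interpolating $L^p$ between $L^\mu$ and $L^4$ gives a positive lower bound for $\|P\psi_2\|_\mu$, in terms of the same data. As $\mu>2$, it follows from \eqref{far} that $I(\pm Tz)\le-1$ if $t_2$ is large enough.
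\end{proof}

\section{Minimality of $\alpha$-harmonic maps}

The following lemma is needed only for Corollary~\ref{cor}.

\begin{lem}\label{minimal}
If $N$ has nonpositive sectional curvature, then every critical point $\phi$ of $E$ on $X$ satisfies $E(\phi)=m$.
\end{lem}

\begin{proof}
Take a homotopy from $\phi$ to $\phi_0$. Replace the path of each $x\in M$ by the unique geodesic $f_t(x)=\exp_{\phi(x)}(tY(x))$, $0\le t\le1$, that is homotopic to it with fixed endpoints. By the Cartan--Hadamard theorem, $Y$ is locally a smooth function of $(\phi,\phi_0)$. So $t\mapsto f_t$ is a $C^1$ path in $X$. For almost every $x$, the chain rule shows that $t\mapsto df_t(e_\beta)$ is a Jacobi field, and its squared length is convex by the curvature assumption. Since $s\mapsto(1+s)^\alpha$ is convex and increasing, $t\mapsto E(f_t)$ is convex. Its derivative vanishes at $t=0$, and therefore $E(\phi)\le E(\phi_0)=m$.
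\end{proof}

\section{Existence results}

\subsection{Estimates at high frequency and on large spheres}
Let $H^{>l}$ be the closed span of the eigenspinors with $\lambda>l$.

\begin{lem}\label{high}
There is $l>0$ such that $I(\phi,\psi)\ge\frac14\|\psi\|^2$ for all $\phi\in X$ and all $\psi\in H^{>l}$ with $\|\psi\|\le1$.
\end{lem}

\begin{proof}
As $H$ embeds compactly in $L^r$, we have $\|\psi\|_r\le\eps_l\|\psi\|$ on $H^{>l}$, with $\eps_l\to0$ as $l\to\infty$. If $\eps_l\le1$ and $\|\psi\|\le1$, then \eqref{J} and \eqref{Gup} give
\[
I(\phi,\psi)\ge E(\phi)-m+\Big(\frac12-C\eps_lE(\phi)\Big)\|\psi\|^2
\ge(1-C\eps_l)(E(\phi)-m)+\Big(\frac12-C\eps_lm\Big)\|\psi\|^2 .
\]
It remains to take $l$ large.
\end{proof}

Let $K-1$ be the number of eigenspinors with $0<\lambda\le l$. By (b), we can choose distinct tangential eigenspinors $u_1,\dots,u_K$ with positive eigenvalues. From now on $n\ge l$ is so large that they lie in $H_n$. For $0\le k\le K$, put
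\[
W_n^k=\operatorname{span}\{\text{eigenspinors with }-n\le\lambda\le0\}\oplus\operatorname{span}\{u_1,\dots,u_k\}.
\]

\begin{lem}\label{sphere}
There is $\varrho>0$ such that $I(\phi_0,w)\le-1$ for all $w\in W_n^K$ with $\|w\|=\varrho$.
\end{lem}

\begin{proof}
The normal eigenspinors in $W_n^K$ have $\lambda\le-1$ by (a), so $\lambda\le-\frac12(1+|\lambda|)$. For the tangential ones $\lambda$ is bounded above, so $\lambda\le-\frac12(1+|\lambda|)+C$. Summing and using \eqref{Glow}, we obtain
\[
I(\phi_0,w)\le-\frac14\|w\|^2+C\|Pw\|_2^2-\kappa\|Pw\|_\mu^\mu+C\le-\frac14\|w\|^2+C .\qedhere
\]
\end{proof}

\subsection{The levels $b_k$}
Let $B_n^k$ be the closed ball of radius $\varrho$ in $W_n^k$.

\begin{defn}
A sequence $h=(h_n)$ of odd continuous maps $h_n:B_n^K\to X\times H_n$, defined for all $n$ from some index on, is \emph{admissible} if the images lie in one bounded subset of $X\times H$ and $I\circ h_n\le-1$ on $\partial B_n^K$. We set
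\[
b_k=\inf_{h\text{ admissible}}\ \sup_n\ \max_{B_n^k}I\circ h_n,\qquad 0\le k\le K .
\]
\end{defn}

The starting index may depend on $h$, so we are always free to discard finitely many terms.

\begin{lem}\label{levels}
We have $0=b_0\le b_1\le\dots\le b_K<\infty$ and $b_K\ge\frac14$.
\end{lem}

\begin{proof}
Monotonicity is clear. An odd map sends $0$ into $X\times\{0\}$, where $I\ge0$, so $b_0\ge0$. By Lemma~\ref{sphere}, the maps $w\mapsto(\phi_0,w)$ form an admissible sequence, and $I(\phi_0,w)\le0$ on $W_n^0$. Hence $b_0=0$ and $b_K<\infty$.

For the last claim we use the Borsuk--Ulam theorem in the following form (see \cite{R2}): if $\Omega$ is a bounded symmetric open neighborhood of $0$ in $\R^j$, then every odd continuous map $\partial\Omega\to\R^{j-1}$ has a zero. Let $h$ be admissible, write $h_n(w)=(\phi(w),\psi(w))$, and take
\[
\Omega=\{w\in W_n^K:\|w\|<\varrho,\ \|\psi(w)\|<1\}.
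\]
The eigenspinors with $-n\le\lambda\le l$ span a space of dimension $\dim W_n^K-1$. So the component of $\psi(w)$ in this space vanishes at some $w\in\partial\Omega$. At this point $\psi(w)\in H^{>l}$ and $\|\psi(w)\|\le1$, and Lemma~\ref{high} gives $I(h_n(w))\ge\frac14\|\psi(w)\|^2\ge0$. In particular $w\notin\partial B_n^K$. Therefore $\|\psi(w)\|=1$ and $I(h_n(w))\ge\frac14$.
\end{proof}

\subsection{A critical value of $\La$}
By Lemma~\ref{levels} there is $k<K$ with
\[
b_k=0<b_{k+1}.
\]
Put $\eta=\min\{1,b_{k+1}/2\}$, and let $\delta$ be given by Lemma~\ref{reflect}. Let $\Gamma$ be the set of admissible sequences with $I\circ h_n\le\delta/2$ on $B_n^k$ for all $n$. It is nonempty because $b_k=0$. Denote by $w_j$ the coefficient of $u_j$ in $w$, and consider the half balls $B_n^+=\{w\in B_n^{k+1}:w_{k+1}\ge0\}$. Our minimax level is
\begin{equation}\label{cdef}
c_\theta^*=m+c,\qquad c=\inf_{h\in\Gamma}\ \sup_n\ \max_{B_n^+}I\circ h_n .
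\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{tangential}, it suffices to show that $0<c<\infty$ and that $c$ is a critical value of $I$. Since $I$ is bounded on bounded sets, $c<\infty$.

Suppose that $c<\delta$. Take $h\in\Gamma$ with $I\circ h_n\le\delta$ on $B_n^+$ for all $n$, and apply Lemma~\ref{reflect} to the union of the images of the $h_n$. The sequence $(T\circ h_n)$ is admissible. Since it is odd, it satisfies $I\circ T\circ h_n\le\eta$ on $B_n^+\cup(-B_n^+)=B_n^{k+1}$. This contradicts $\eta<b_{k+1}$. Hence $c\ge\delta>0$.

Suppose that $c$ is not a critical value. Apply Lemma~\ref{deform} with $\eps\le\delta/4$, and choose $h\in\Gamma$ with $I\circ h_n\le c+\eps$ on $B_n^+$ for all $n$. Since $c-2\eps\ge\delta/2$, every $\Phi_t$ fixes the points of $h_n(B_n^k)$ and of $h_n(\partial B_n^K)$. For $w\in B_n^K$ with $w_{k+1}\ge0$, define
\[
\tilde h_n(w)=\Phi_{\tau(w)}(h_n(w)),\qquad \tau(w)=\frac{w_{k+1}}{(w_{k+1}^2+\dots+w_K^2)^{1/2}},
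\]
with $\tau=0$ on $B_n^k$. The function $\tau$ is continuous away from $B_n^k$, and on $B_n^k$ the point $\Phi_t(h_n(w))$ does not depend on $t$. So $\tilde h_n$ is continuous. It agrees with $h_n$ where $w_{k+1}=0$, and therefore extends to an odd continuous map on $B_n^K$.

The extension agrees with $h_n$ on $B_n^k$ and on $\partial B_n^K$. Together with (iii), this shows that $\tilde h\in\Gamma$. But $\tilde h_n=\Phi_1\circ h_n$ on $B_n^+$, so $I\circ\tilde h_n\le c-\eps$ there by (ii). This contradicts the definition of $c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $(\phi,\psi)$ be given by Theorem~\ref{main}. If $\psi=0$, then $\phi$ is a critical point of $\La(\cdot,0)=E$ with $E(\phi)=c_\theta^*>m$. Lemma~\ref{minimal} excludes this.
\end{proof}

\section{The linking level $c_\theta$}\label{sec:ex}

We finally show why the minimax level had to be changed. In \cite[Section 6]{JZ} one fixes any minimizer $\phi_0\in\theta$ and any unit vector $e^+$ in the positive spectral subspace of $\slashed D_{\phi_0}$. The norm used there is $\|\psi\|_{1/2}^2=\int_M\langle(1+|\dirac|)\psi,\psi\rangle$. Let $\cF^{\le0}$ be the nonpositive spectral subspace of $\slashed D_{\phi_0}$. For large $R_1,R_2$, one sets
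\begin{gather*}
\cQ=\{(\phi_0,\psi+\tau e^+):\psi\in\cF^{\le0},\ \|\psi\|_{1/2}\le R_1,\ 0\le\tau\le R_2\},\\
c_\theta=\inf_{\gamma\in\Gamma(\cQ)}\sup\La(\gamma(\cQ)).
\end{gather*}
We need two features of the class $\Gamma(\cQ)$, both immediate from \cite[Definition 4.12]{JZ}. Its members fix $\partial\cQ$. It contains the time-one map of every continuous deformation of $\cF$ that fixes $\partial\cQ$, moves the maps along $C^1$ paths, and moves the spinors by parallel transport.

\begin{thm}
Let $\alpha=2$ and $F=|\psi|^3$, so that the hypotheses of \cite[Theorem 1.1]{JZ} on $\alpha$ and $F$ hold with $\mu=p=3$. There are $M$, $N$, $\theta$, $\phi_0$ and $e^+$ such that $c_\theta=m_\theta$ for all large $R_1,R_2$.
\end{thm}

\begin{proof}
Let $M=T^2=(\R/2\pi\mathbb Z)^2$ be flat, with the spin structure that admits constant spinors. Give $N=T^2\times S^2$ the metric
\[
dx^2+dy^2+d\vartheta^2+\sin^2\vartheta\,(d\varphi+a(y)\,dx)^2,\qquad a(y)=\tfrac14\cos y,
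\]
where $(\vartheta,\varphi)$ are polar coordinates about a point $o\in S^2$. Let $\theta$ be the class of the maps $\phi_y(x_1,x_2)=(x_1,y,o)$, $0\le y\le\pi/2$. For any $\phi\in\theta$ we have $|d\phi|\ge|\partial_1(x\circ\phi)|$, and $\partial_1(x\circ\phi)$ has mean value $1$. By Jensen's inequality, every $\phi_y$ minimizes $E$ in $\theta$.

In normal coordinates $z=(z_1,z_2)$ of the round sphere at $o$, the metric is
\[
dx^2+dy^2+|dz|^2+2a(y)(z_1dz_2-z_2dz_1)\,dx+O(|z|^2).
\]
Along $T^2\times\{o\}$ the Levi-Civita connection is therefore $d+a(y)j\,dx$, where $j$ vanishes on $TT^2$ and rotates $T_oS^2$ by $\pi/2$. In this trivialization, parallel transport in the $y$-direction is the identity, and
\[
\slashed D_{\phi_y}=\dirac+a(y)S,\qquad S=(e_1\cdot)\otimes j .
\]
The constant symmetric matrix $S$ has eigenvalues $0$ and $\pm1$. Let $e^+$ be a constant spinor with $Se^+=e^+$ and $\|e^+\|_{1/2}=\|e^+\|_2=1$.

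Each $\slashed D_{\phi_y}$ preserves the constant spinors and the spinors of mean zero. On the constants it equals $a(y)S$, with $a(y)\ge0$. On the spinors of mean zero, $|\slashed D_{\phi_0}|\ge\frac34$, while $\slashed D_{\phi_y}-\slashed D_{\phi_0}$ has norm at most $\frac14$. Let $\psi\in\cF^{\le0}$, and let $\psi'$ be its part of mean zero. It follows that $Q_{\phi_y}(\psi')\le\frac23Q_{\phi_0}(\psi')\le-C^{-1}\|\psi'\|_{1/2}^2$, and hence
\begin{equation}\label{example}
\La(\phi_y,\psi+\tau e^+)-m_\theta\le\tfrac12a(y)\tau^2-\tfrac1{2C}\|\psi'\|_{1/2}^2-\|\psi+\tau e^+\|_3^3 .
\end{equation}
The right side tends to $-\infty$ as $\|\psi\|_{1/2}+\tau\to\infty$, uniformly in $y$. Let $R_1,R_2$ be so large that it is negative whenever $\|\psi\|_{1/2}\ge R_1-1$ or $\tau\ge R_2-1$.

For $0<\eps<1$, define $s=\frac\pi2\min\{1,\eps^{-1}\operatorname{dist}(\cdot,\partial\cQ)\}$ on $\cF$. At time $t\in[0,1]$, translate the map part of each point of $\cF$ by $ts$ in the $y$-direction, and carry its spinor along by parallel transport. The time-one map $\gamma$ lies in $\Gamma(\cQ)$ and sends $(\phi_0,\psi+\tau e^+)\in\cQ$ to $(\phi_s,\psi+\tau e^+)$. If $s=\pi/2$, then $a(s)=0$. Otherwise $\tau<\eps$, or $\tau>R_2-1$, or $\|\psi\|_{1/2}>R_1-1$. In every case \eqref{example} gives $\La\circ\gamma\le m_\theta+\eps^2/8$. Thus $c_\theta\le m_\theta$. The reverse inequality holds because $(\phi_0,0)\in\partial\cQ$.
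\end{proof}

\begin{rmk}
In this example the least positive eigenvalue of $\slashed D_{\phi_y}$ tends to $0$ as $y\uparrow\pi/2$, and it equals $1$ at $y=\pi/2$. So the continuity claimed in \cite[Lemma 6.4]{JZ} fails. The estimate of \cite[Lemma 6.2]{JZ}, which is derived from it, fails as well: for each $\rho>0$ and all $y<\pi/2$ close to $\pi/2$, the spinor $\rho e^+$ lies in the positive spectral subspace of $\slashed D_{\phi_y}$, but $\La(\phi_y,\rho e^+)<m_\theta$. Theorem~\ref{main} shows that the existence of a critical value above $m_\theta$ is not affected.
\end{rmk}

\end{document}
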